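# The size of the losing colour in competition on scale-free random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two colours compete on the configuration model with power-law exponent $\tau\in(2,3)$. For fixed unequal speeds, Baroni, van der Hofstad and Komjáthy found the leading order of $\log B_\infty$, where $B_\infty$ is the final size of the slower colour. We determine $B_\infty$ itself up to a factor $1+o(1)$. We also treat random non-explosive passage times. If the two laws differ by a scale factor, the faster colour wins, and we find the size of the loser. If the two laws are equal, continuous and have $0$ in their support, there is no coexistence.

## 1. Introduction

### 1.1 The model

Let $D\ge2$ be an integer random variable with $\mathbb P(D>t)\asymp t^{-1-\alpha}$ for $t\ge1$, where $\alpha=\tau-2\in(0,1)$. The $n$ vertices receive i.i.d. degrees $D_v$, and their $\ell$ half-edges are matched uniformly. If the degree sum is odd, vertex $n$ gets an extra half-edge, which affects none of our estimates.

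Two uniformly chosen vertices are coloured red and blue at time $0$. The edges carry i.i.d. pairs $(L_r,L_b)\in(0,\infty)^2$, with arbitrary dependence inside a pair. A vertex that gets colour $\bullet\in\{r,b\}$ at time $t$ passes it along each edge at time $t+L_\bullet$, provided the other end is still uncoloured. A *tie rule* decides simultaneous arrivals. The final numbers of red and blue vertices are $R_\infty$ and $B_\infty$.

Put $\mu=\mathbb ED$, $N=\log n$ and $n_0=n^{\alpha/(1+\alpha)}$. Define the forward degree $\xi\ge1$ and two functions by
$$\mathbb P(\xi=k)=\frac{(k+1)\mathbb P(D=k+1)}{\mu},\qquad g(x)=\mathbb E x^\xi,\qquad h(p)=1-g(1-p).$$
For a passage time $L$ with distribution function $F$, put
$$q(u)=\inf\{t:F(t)\ge e^{-u}\},\qquad a=q(\infty)=\inf\operatorname{supp}L,\qquad I(z)=\frac1{\log(1/\alpha)}\int_1^z q(u)\frac{du}u .$$
We call $L$ *conservative* if $I(\infty)=\infty$, and *explosive* otherwise. This is the explosion criterion for the associated branching process [8, 9].

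We write "whp" for "with probability tending to one". We write $X_n\asymp_{\mathbb P}Y_n$ if $X_n/Y_n$ and $Y_n/X_n$ are both tight.

### 1.2 Previous results

* **Fixed unequal speeds.** For $L_r=1$ and $L_b=\lambda>1$, Baroni, van der Hofstad and Komjáthy [1] proved that red wins and that $\log B_\infty=(1+o_{\mathbb P}(1))K_n(\log n)^{2/(1+\lambda)}$, with an explicit oscillating random factor $K_n$. This determines $B_\infty$ up to a factor $\exp\{o((\log n)^{2/(1+\lambda)})\}$. I know of no sharper result.
* **Fixed equal speeds.** Van der Hofstad and Komjáthy [2] showed that coexistence can occur.
* **At least one explosive law.** The size of the loser converges in distribution. This is due to Deijfen and van der Hofstad [3] for exponential times, and to van der Hofstad [4] for general continuous laws.
* **Two random conservative laws.** This case is posed as open in [1, §1.2, C], [2, open problems C and D] and [4, §1.3]. For $L_b\overset d=\lambda L_r$ with $\lambda>1$, red is conjectured to win. For $\lambda=1$, [4] asks whether coexistence can occur.
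* **One conservative colour.** Typical distances are $(2+o_{\mathbb P}(1))I(\log n)$ [5]. Tight fluctuations are known under extra conditions on $L$, in [6] and, for preferential attachment graphs, in [7].

### 1.3 New results for fixed speeds

Let $L_r=1$ and $L_b=\lambda>1$. Put $\kappa(k)=\lfloor\lambda k\rfloor$ if all ties go to red, and $\kappa(k)=\lceil\lambda k\rceil-1$ if all ties go to blue. For irrational $\lambda$ there are no ties and the two definitions agree.

Let $Z_1^\bullet$ be the degree of source $\bullet$. For $k\ge2$, let $Z_k^\bullet$ be the sum of $D_v-1$ over the vertices at graph distance $k-1$ from that source. Define
$$m=\min\{i:Z^r_i\ge n_0\},\qquad p_i=0\ \ (i<m),\qquad p_m=\frac{Z_m^r}{\mu n},\qquad p_{i+1}=h(p_i)\ \ (i\ge m),$$
$$k_0=\min\{k:Z_k^b\,p_{\kappa(k)}^\alpha\ge1\},\qquad 
\Psi_n=Z^b_{k_0}\sum_{k\ge k_0}\big(1-p_{\kappa(k)+1}\big)\prod_{j=k_0}^{k-1}h'(p_{\kappa(j)}).$$

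**Theorem 1.** *For either of these tie rules, $\Psi_n$ is whp well defined, and $B_\infty/\Psi_n\to1$ in probability.*

To compare with [1], couple the neighbourhoods of the sources to two independent Galton–Watson processes, as in Lemma 6. Let $Y_\bullet=\lim_k\alpha^k\log Z^\bullet_k$ be the limits of these processes, and put
$$\Theta_n=\max_{i\ge1}\alpha^{-i}(\log n-\alpha^{-i}Y_r),\qquad 
\Phi_n=\min_{k\ge1}\Big\{\alpha^{-k}Y_b+(1-\alpha)\Theta_n\sum_{j\ge k}\alpha^{\kappa(j)}\Big\}.$$

**Corollary 2.** *We have $\Phi_n\asymp_{\mathbb P}(\log n)^{2/(1+\lambda)}$ and $\log B_\infty=\Phi_n+O_{\mathbb P}(\log\log n)$. If $\mathbb P(D>t)=c\,t^{-1-\alpha}(1+O(t^{-\delta}))$ for some $c,\delta>0$, then*
$$\log B_\infty=\Phi_n-\frac{2}{\lambda(\lambda+1)}\log\log n+O_{\mathbb P}(1).$$

### 1.4 New results for random passage times

The right time scale is given by a variational problem. Call $u_0,\dots,u_{d-1}>0$, with $d\ge0$, *admissible for $(y,z)$* if
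$$\sum_{i<d}\alpha^iu_i+\alpha^dz\le y.$$
Let $\Lambda(y,z)$ be the infimum of $\sum_iq(u_i)$ over admissible sequences, and put $\Lambda(z)=\Lambda(1,z)$. Lemma 5 shows that $\Lambda\sim I$ for conservative $L$.

Consider the branching process whose root has $D$ children and whose other individuals have $\xi$ children. Each child is born an independent time $L$ after its parent. Let $T_j$ be the time of the $j$th birth.

**Theorem 3.** *For every law of $L$, the sequence $T_j-\Lambda(\log j)$ is a.s. bounded. If $a=0$, it converges a.s. to a finite limit $V$. If in addition $F$ is continuous, then $V$ has no atoms.*

Let $V_r,V_b$ be independent copies of these limits for $L_r,L_b$, and put
$$\Delta_n=\Lambda_r(\log B_\infty)+\Lambda_b(\log B_\infty)-2\Lambda_r(\log n).$$

**Theorem 4.** *Let $L_r$ and $L_b$ be conservative with $\limsup_{u\to\infty}q_r(u)/q_b(u)<\infty$, and let the tie rule be arbitrary.*

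**(a)** *If $\Lambda_b(z)-\Lambda_r(z)\to\infty$, then $R_\infty/n\to1$ and $\log B_\infty/\log n\to0$ in probability, and $\Delta_n$ is tight.*

**(b)** *If moreover $a_b=0$, then $\Delta_n\to V_r-V_b$ in distribution.*

**(c)** *Suppose instead that $L_r$ and $L_b$ have the same continuous law, with $a=0$. Then $R_\infty/n$ converges in distribution to a Bernoulli$(1/2)$ variable, the loser occupies $n^{o_{\mathbb P}(1)}$ vertices, and*
$$2\Lambda(\log n)-2\Lambda\big(\log\min(R_\infty,B_\infty)\big)\to|V_r-V_b|\quad\text{in distribution.}$$

Together with Lemma 5(e), this gives the following.

1. If $L_b\overset d=\lambda L_r$ with $\lambda>1$, then $\Lambda_b=\lambda\Lambda_r$. So red wins for every conservative law, as conjectured in [1, 4], and
$$\Lambda_r(\log B_\infty)=\tfrac2{1+\lambda}\Lambda_r(\log n)+O_{\mathbb P}(1).$$
For example, if $F_r(t)=\exp(-e^{1/t})$ near $0$, then $\log\log B_\infty\asymp_{\mathbb P}(\log\log n)^{2/(1+\lambda)}$.
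2. If $0<a_r<a_b$ and $\lambda=a_b/a_r$, then $\log B_\infty=(\log n)^{2/(1+\lambda)+o_{\mathbb P}(1)}$. If both excesses $L_\bullet-a_\bullet$ are explosive, then $\log B_\infty\asymp_{\mathbb P}(\log n)^{2/(1+\lambda)}$, the order predicted in [2].

We do not treat equal laws that have atoms or have $a>0$. For rational $\lambda$ and other tie rules, Theorem 1 gives only upper and lower bounds, through the monotonicity in Section 4.

The picture of red climbing to the hubs and then descending as an avalanche comes from [1]. The new ingredients are the function $\Lambda$, which times both phases up to a bounded error, and exact recursions that follow blue until it dies out.

## 2. Preliminaries

The constants $c,C>0$ may change from line to line. Partial summation gives $\mathbb P(\xi>t)\asymp t^{-\alpha}$. It also gives, for bounded $s>0$,
$$\mathbb E[D^\beta(1-e^{-sD})]\asymp s^{1+\alpha-\beta}\ \ (1\le\beta<1+\alpha),\qquad \mathbb E[D^\beta e^{-sD}]\asymp s^{1+\alpha-\beta}\ \ (\beta>1+\alpha).\tag{1}$$
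The function $h$ is increasing and concave, with $h(p)>p$ on $(0,1)$ and $h(p)\asymp p^\alpha$ on $(0,1]$. For $p$ bounded away from $1$, we have $h'(p)\asymp p^{\alpha-1}$ and $|h''(p)|\le Cp^{\alpha-2}$.

If $\Sigma_j$ is a sum of $j$ independent copies of $\xi$ and $v\ge1$, then
$$\mathbb P(\Sigma_j>vj^{1/\alpha})\le Cv^{-\alpha},\qquad \mathbb P(\Sigma_j<j^{1/\alpha}/v)\le e^{-cv^\alpha}.\tag{2}$$
The first bound follows from truncation and Markov's inequality. The second follows by considering the largest summand.

**Lemma 5.** *The following hold, with $y$ larger than a constant depending on $\alpha$ in (b)–(d).*

**(a)** *For $1\le y\le z$, we have $0\le\Lambda(z)-\Lambda(y)\le\Lambda(y,z)\le C(1+\log(z/y))\,q(c_0y)$, where $c_0=1-\sqrt\alpha$.*

**(b)** *For $z\ge y$, we have $\Lambda(y,z)\le\Lambda(z)-\Lambda(\alpha y)$.*

**(c)** *Let $z_i\ge0$ and $u_i>0$ satisfy $z_0\le y$, $z_d\ge z$ and $\alpha z_{i+1}+u_i\le z_i+\sqrt{z_i}$ for $i<d$. Then $\sum q(u_i)\ge\Lambda(z)-\Lambda(2y)$.*

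**(d)** *For $z>y$ and $\delta>0$, there are $y=z_0,z_1,\dots,z_d=z$ in $[y,z]$ and $u_i>0$ such that $\alpha z_{i+1}+u_i\le z_i-\sqrt{z_i}$ and $\sum q(u_i)\le\Lambda(z)-\Lambda(\alpha y/2)+\delta$.*

**(e)** *For conservative $L$, we have $\Lambda(z)\sim I(z)$. If $\sum_{k\ge1}(q(\alpha^{-k})-a)/k<\infty$, which is the condition used in [7], then $\Lambda=I+O(1)$.*

*Proof.* (a) Concatenating admissible sequences gives $\Lambda(z)\le\Lambda(y)+\Lambda(y,z)$. For $\beta\in(\alpha,1)$, the sequence
$$u_i=(1-\alpha/\beta)\,y\beta^{-i},\qquad i<d,\tag{3}$$
is admissible for $(y,z)$ as soon as $y\beta^{-d}\ge z$. Take $\beta=\sqrt\alpha$.

(b) Given a sequence admissible for $(1,z)$, put $w_0=1$ and $w_{i+1}=(w_i-u_i)/\alpha$, so that $w_d\ge z$. The first $w_i\ge\alpha y$ satisfies $w_i\le y$. Splitting there gives sequences admissible for $(1,\alpha y)$ and for $(y,z)$.

(c) By induction, $z_i\le y\alpha^{-3i/2}$ when $y$ is large. Telescoping gives
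$$\sum_{i<d}\alpha^iu_i+\alpha^dz\le y+\sum_{i<d}\alpha^i\sqrt{z_i}\le y+C\sqrt y\le2y.$$
Hence $\sum q(u_i)\ge\Lambda(2y,z)\ge\Lambda(z)-\Lambda(2y)$.

(d) By (b), some sequence admissible for $(y/2,z)$ has the stated cost. Put $z_d=z$ and $z_i=\alpha z_{i+1}+u_i+\sqrt{y\alpha^{-i}}$. Then $\alpha^iz_i\le y/2+C\sqrt y\le y$. So $z_0\le y$, and the slack $\sqrt{y\alpha^{-i}}$ is at least $\sqrt{\max(y,z_i)}$. Keep the part from the last index with $z_i\le y$ to the first later index with $z_i\ge z$, and move its endpoints to $y$ and $z$.

(e) Admissibility for $(1,z)$ forces $u_i\le\alpha^{-i}$ and $\alpha^{-d}\ge z$. Since $q$ is non-increasing, $\Lambda\ge I$. The sequence (3) gives $\Lambda\le C_\beta+I\log\alpha/\log\beta$, and we let $\beta\downarrow\alpha$.

For the last claim, take $u_i=\alpha^{-i}/(4(i+1)^2)$ and $d$ minimal with $\alpha^dz\le1/2$. In $\sum_i(q(u_i)-q(\alpha^{-i}))$, the increment $q(\alpha^{-k})-q(\alpha^{-k-1})$ is counted $O(\log k)$ times as $k\to\infty$. The sum is therefore finite, by Abel summation. ∎

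## 3. Proof of Theorem 3

Take independent variables $\xi_0\overset d=D$, $\xi_1,\xi_2,\ldots\overset d=\xi$, and $U_1,U_2,\dots$ uniform on $(0,1)$. Put $S_j=\xi_0+\dots+\xi_j$, $S_{-1}=0$ and $T_0=0$. Half-edge $i\in(S_{j-1},S_j]$ is *activated* at time $T_j$ and *rings* after the delay $q(-\log U_i)$. Then $T_k$ is the time of the $k$th ring.

By (2) and the Borel–Cantelli lemma along powers of $2$, almost surely
$$\log S_j=\alpha^{-1}\log j+O(\log\log j).\tag{4}$$
Also, almost surely, for all large $k$ and all integers $M\in[4k,k^{2/\alpha}]$,
$$\#\{i\le M:U_i\le4k/M\}\ge2k,\tag{5}$$
$$\#\Big\{i\le M:iU_i\le\frac{k}{40\log(M/k)}\Big\}<\frac k2.\tag{6}$$
Indeed, the first count has mean $4k$. The second has mean at most $k/4$, because $\sum_{i\le M}\min(1,x/i)\le x(1+\log(M/x))$. By Chernoff's bound each statement fails with probability at most $e^{-ck}$, which is summable over $M$ and $k$.

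Put $t(z)=T_{\lceil e^{\alpha z}\rceil}$.

*Upper bound.* Let $z'>z$ be large, and suppose $\alpha z'+u\le z-\sqrt z$. Put $k=\lceil e^{\alpha z'}\rceil$ and $M=\lceil4ke^u\rceil\le9e^{z-\sqrt z}$. By (4), the first $M$ half-edges are activated by time $t(z)$. By (5), at least $2k$ of them have delay at most $q(u)$. Hence $t(z')\le t(z)+q(u)$, which is also trivially true if $z'\le z$. Lemma 5(d) now gives, for large $y$ and all $z>y$,
$$t(z)-t(y)\le\Lambda(z)-\Lambda(\alpha y/2).$$

*Lower bound.* Write $z(j)=\alpha^{-1}\log j$, and let $k$ be large. Apply (6) with $M=\lfloor k^{2/\alpha}\rfloor\ge S_k$. One of the first $k$ half-edges to ring has an index $i$ with $iU_i\ge k/(C\log k)$. It was activated at some $T_j$ with $j<k$. With $u=-\log U_i$, we get
$$T_k\ge T_j+q(u),\qquad S_je^{-u}\ge k/(C\log k).$$
So $j$ is large too, and (4) gives $\alpha z(k)+u\le z(j)+\sqrt{z(j)}$.

Start from $k=\lceil e^{\alpha z}\rceil$ with $z>y$, and repeat this step until $z(j)\le y$. The final index satisfies $z(j)\ge\alpha y/2$. By Lemma 5(c),
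$$t(z)\ge t(\alpha y/2)+\Lambda(z)-\Lambda(2y).$$

The two bounds and Lemma 5(a) show that, almost surely, for all large $y$ and all $z\ge y$,
$$\big|(t(z)-\Lambda(z))-(t(y)-\Lambda(y))\big|\le Cq(cy),\tag{7}$$
with deterministic $c,C$. Thus $t(z)-\Lambda(z)$ is bounded, and it converges if $a=0$. Since $T_j=t(\alpha^{-1}\log j)$, Lemma 5(a) transfers this to $T_j-\Lambda(\log j)$, with the same limit $V$.

The proof also applies when the root has $\xi$ children. Let $L_i$ be the birth time of the root's $i$th child, and let $T^{(i)}_j$ and $V_i$ refer to its subtree. For large $j$,
$$\min_{i\le D}\big(L_i+T^{(i)}_{\lfloor j/D\rfloor-1}\big)\le T_j\le\min_{i\le D}\big(L_i+T^{(i)}_j\big).$$
Hence $V=\min_{i\le D}(L_i+V_i)$, which has no atoms if $F$ is continuous. ∎

## 4. Exploring the graph

**Ties.** Fix the graph and the passage times, and compare any tie rule with the rule that blue wins all ties. At every time, the latter has a larger blue set and a smaller red set. This follows by induction over the event times: if it holds before time $t$, then up to time $t$ its blue attempts come no later and its red attempts come no earlier. The symmetric statement holds for red. So it suffices to prove Theorem 4 for the two priority rules.

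**The exploration.** An edge matters only from the endpoint that is coloured first. We may therefore attach independent delays to half-edges and reveal the matching as we go.

When a vertex is coloured, its unpaired half-edges are activated. The $i$th half-edge activated in colour $\bullet$ gets the delay $q_\bullet(-\log U_i^\bullet)$. When an unpaired half-edge rings, it makes a *step*: it is paired with a uniformly chosen other unpaired half-edge. If the partner's vertex is uncoloured, it takes the colour of the step. Simultaneous rings are processed with the priority colour first.

To choose partners, give each colour an i.i.d. sequence of uniform half-edges, called *proposals*. The $j$th step of a colour uses its $j$th proposal if that is available, and otherwise a fresh uniform available half-edge. Put
$$z_*=\frac N{1+\alpha}-\sqrt N,\qquad j_0=\lceil e^{\alpha z_*}\rceil=\lceil n_0e^{-\alpha\sqrt N}\rceil,\qquad j_1=\lceil ne^{-z_*}\rceil=\lceil n_0e^{\sqrt N}\rceil.$$
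The next lemma is the coupling of [10], with an explicit range.

**Lemma 6.** *The degrees and the first $j_0$ proposals of both colours can be coupled with two independent sequences $(\xi_j^\bullet)_{j\ge0}$, distributed as in Section 3, so that whp the following hold.*

* *These proposals lie on distinct vertices other than the sources.*
* *Source $\bullet$ has degree $\xi_0^\bullet$, and for $j\le j_0$ the vertex of its $j$th proposal has degree $\xi_j^\bullet+1$.*

*Proof.* We may take the sources to be vertices $1$ and $2$. Put $r=2j_0$ and $f_k=\mathbb P(D=k)$. Fix degrees $d_1,d_2,k_1,\dots,k_r$ with sum $\Sigma\le Nr^{1/\alpha}$. Consider the event that the sources have degrees $d_1,d_2$, and that the proposals lie on distinct vertices of $\{3,\dots,n-1\}$ with degrees $k_1,\dots,k_r$. Its probability is
$$f_{d_1}f_{d_2}\,(n-3)_r\prod_ik_if_{k_i}\cdot\mathbb E(\Sigma+\ell')^{-r},$$
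where $\ell'$ is the remaining total degree, so that $\mathbb E\ell'\le\mu n$.

We have $r^2+r\Sigma=o(n)$. By Jensen's inequality, the probability is therefore at least $(1-o(1))f_{d_1}f_{d_2}\prod_i(k_if_{k_i}/\mu)$, uniformly. By (2), $\Sigma\le Nr^{1/\alpha}$ holds whp under this product law. So the total variation distance tends to zero. ∎

The sequences $\xi^\bullet$ and $U^\bullet$ define two independent branching processes, with functions $t_r,t_b$ as in Section 3.

**The capped process.** Put $\epsilon=\alpha^2/10$. In the *capped process*, blue rings are ignored once blue has made $\lceil n^\epsilon\rceil$ steps. It agrees with the true process until the cap is reached. We work with the capped process unless stated otherwise, but $R_\infty$ and $B_\infty$ always refer to the true one. By Lemma 6, whp red's first $j_0$ steps follow its branching process exactly.

Number the steps of both colours together. After step $j$, let $W_j$ be the set of uncoloured vertices, $H_j$ the total degree of the coloured vertices, and $S_j^\bullet$ the number of half-edges activated so far in colour $\bullet$. Put
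$$x_j=\sqrt{1-2j/\ell},\qquad\vartheta=\tfrac12(1+g'(0))<1.$$
Fix $x_*\in(0,\frac12)$ with $g'(x_*)<\vartheta$, and let $j_2$ be the last $j$ with $x_j\ge x_*$. Constants may depend on $x_*$. Whenever a conditional estimate uses a whp bound on the current state, we stop the exploration if that bound fails.

Up to step $j_2$, at least $\ell x_*^2$ half-edges are unpaired. So a blue step hits a vertex of degree above $n^{2\epsilon/\alpha}$ with conditional probability $O_{\mathbb P}(n^{-2\epsilon})$, uniformly in the step. Whp this never happens, and hence whp
$$S_j^b\le n^{\alpha/3}\qquad(j\le j_2).\tag{8}$$

**Lemma 7.** *Whp, for all steps $j\in[j_1,j_2]$ that take place, with $x=x_j$,*
$$H_j=\ell(1-xg(x))(1+O(1/N)),\qquad\sum_{v\in W_j}D_v(D_v-1)=\ell x^2g'(x)(1+O(1/N)),$$
*and $\sum_{v\in W_j}D_v^3\le Cn(1-x)^{\alpha-2}$.*

*Proof.* We use auxiliary exponential clocks, as in [11]. Give step $i$ an independent exponential duration of rate $\ell-2i+1$, which is the number of possible partners. Let $s_j$ be the sum of the first $j$ durations. By Chernoff's bound, whp $s_j=-(1+O(1/N))\log x_j$ throughout $[j_1,j_2]$.

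In this auxiliary time, each half-edge of an uncoloured vertex is hit at rate one. So, given the degrees, the non-source vertices are coloured at independent exponential times $\eta_v$ of rates $D_v$. If the exploration ends, we keep the remaining clocks running. Apart from an $O_{\mathbb P}(1)$ contribution of the sources, the three quantities are therefore sums of the i.i.d. variables
$$D_v\mathbf 1_{\{\eta_v\le s\}},\qquad D_v(D_v-1)\mathbf 1_{\{\eta_v>s\}},\qquad D_v^3\mathbf 1_{\{\eta_v>s\}},$$
evaluated at $s=s_j$. With $x=e^{-s}$, the first two variables have means $\mu(1-xg(x))$ and $\mu x^2g'(x)$.

By (1), for $k=1,2,3$ and $\gamma\in\{1,1+\alpha/2\}$, the $k$th variable has $\gamma$th moment of order $s^{1+\alpha-k\gamma}$. The von Bahr–Esseen inequality [12] states that $\mathbb E|\sum X_i|^\gamma\le2\sum\mathbb E|X_i|^\gamma$ for independent centred variables and $\gamma\in[1,2]$. Hence, for bounded $s\ge cj_1/n$, each sum has relative error above $1/N$ with probability at most
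$$CN^2(ns^{1+\alpha})^{-\alpha/2}\le Ce^{-c\sqrt N}.$$
Take a union bound over a geometric grid of ratio $1+1/N$, which has $O(N^2)$ points. The sums are monotone in $s$, and by (1) their means change by a factor $1+O(1/N)$ between grid points. Finally, the same inequality gives $\ell=\mu n(1+O(1/N))$ whp. ∎

We have $H_j-j\le S_j^r+S_j^b\le H_j$ and $H_j\ge2j$. So Lemma 7 and (8) give, whp,
$$S_j^r\asymp n(j/n)^\alpha\qquad(j_1\le j\le j_2).\tag{9}$$

**Lemma 8.** *Stop the exploration at a step $j\in[j_1,j_2]$ at which the cap has not been reached, the bounds of Lemma 7 hold, and $g'(x_j)\le\vartheta$. Suppose $A$ blue half-edges are unpaired. Then the number $G$ of vertices that blue gains later in the true process satisfies*
$$\mathbb E[\min(G,\sqrt n)\mid\text{past}]\le2A/(1-\vartheta).$$

*Proof.* Put the $A$ half-edges in a queue and reveal their partners one at a time. Whenever a new vertex of $W_j$ is met, add its other half-edges to the queue. This finds every future blue vertex. Each of the first $\lceil\sqrt n\rceil$ pairings removes at least one half-edge from the queue. By Lemma 7, it adds at most $\vartheta+o(1)\le(1+\vartheta)/2$ on average. Apply optional stopping to the queue length. ∎

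## 5. The progress of red

Let $\sigma(y)$ be the time of step $\lceil ne^{-y}\rceil$.

**Proposition 9.** *There is a constant $y_0$, which may be taken arbitrarily large, such that whp*
$$|\sigma(y)-t_r(N)-\Lambda_r(N)+\Lambda_r(y)|\le Cq_r(cy)\qquad\text{for all }y\in[y_0,z_*],$$
*and step $j_2$ takes place by time $\sigma(y_0)+C$.*

*Proof.* We drop the subscript $r$. Whp, (5) and (6) hold for red's delays for all $k\ge n_0$. Note that $2\mu n+1\le k^{2/\alpha}$ for such $k$.

A red half-edge that has rung is paired, and each step pairs two half-edges. So (5) implies the following for $k\ge n_0$:

> $(*)$ If $\lceil4ke^u\rceil$ red half-edges have been activated by time $t$, then step $k$ occurs by time $t+q(u)$.

*Upper bound.* By (4), red has activated $n^{1/(1+\alpha)-o(1)}$ half-edges by time $t(z_*)$. Since $j_1=n^{\alpha/(1+\alpha)+o(1)}$, $(*)$ gives $\sigma(z_*)\le t(z_*)+q(cN)$.

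Next, let $z,z'\in[y_0,z_*]$ satisfy $\alpha z'+u\le z-\sqrt z$. By (9), at least $cne^{-\alpha z'}\ge9ne^{u-z}$ red half-edges are activated by time $\sigma(z')$, provided $y_0$ is large. So $(*)$ gives $\sigma(z)\le\sigma(z')+q(u)$. By Lemma 5(d),
$$\sigma(y)\le t(z_*)+q(cN)+\Lambda(z_*)-\Lambda(\alpha y/2).$$

*Lower bound.* Now write $z(j)=\min\{z_*,\log(n/j)\}$. By (9) and monotonicity, $S_j^r\le Cne^{-\alpha z(j)}$ for all $j\le j_2$.

Let $j_1\le k\le\lceil ne^{-y_0}\rceil$. At least half of the first $k$ steps are red. By (6) with $M=\lceil2\mu n\rceil$, one of them is made by a half-edge whose index satisfies $iU_i\ge k/(Cz(k))$. Let $j<k$ be the step that activated this half-edge, and put $u=-\log U_i$. Then step $k$ occurs at least $q(u)$ after step $j$. Also $S_j^re^{-u}\ge k/(Cz(k))$, so for large $y_0$,
$$\alpha z(j)+u\le z(k)+\sqrt{z(k)}.$$

Start from $k=\lceil ne^{-y}\rceil$ and repeat until $j<j_1$, so that $z(j)=z_*$. For this last index, $S_j^r\ge j_1/(CN)\ge n_0$. By (4), step $j$ occurs no earlier than $t(\frac12\log n_0)$. Lemma 5(c) gives
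$$\sigma(y)\ge t(\tfrac12\log n_0)+\Lambda(z_*)-\Lambda(2y).$$
The two bounds, (7) and Lemma 5(a) prove the first claim.

For $ne^{-y_0}\le j\le j_2$, the number of unpaired red half-edges after step $j$ is
$$H_j-2j-O(n^{\alpha/3})=\ell x_j(x_j-g(x_j))+o(n)\ge cn.$$
Choose $K$ so that whp fewer than $cn/2$ of the first $2\mu n$ red delays exceed $K$. Then at least $cn/4$ further steps occur within time $K$ after step $j$. A bounded number of repetitions reaches $j_2$. ∎

## 6. The progress of blue, and proof of Theorem 4

Put $\bar y=C_1y/q_b(y)$, where $C_1$ is a sufficiently large constant.

**Proposition 10.** *Let $y=y_n\to\infty$ be deterministic, with $\bar y=o(N)$. Whp both of the following hold.*

**(i)** *If $t_b(y/3)<\sigma(y)$, then $\log B_\infty\ge\alpha y/3$.*

**(ii)** *If $t_b(y/3)>\sigma(y)$, then the cap is not reached by step $j_2$, and $\log B_\infty\le\bar y$.*

*Proof.* Put $k=\lceil e^{\alpha y/3}\rceil=n^{o(1)}$. By Lemma 6 and (4), whp the blue source and the vertices of its first $k$ proposals have total degree at most $e^{y/2}$. Condition on the degrees and on blue's proposals. The probability that a red step among the first $\lceil ne^{-y}\rceil$ steps hits one of these vertices is then $O(e^{-y/2})$.

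So whp blue follows its branching process until it has made $k$ steps or step $\lceil ne^{-y}\rceil$ has occurred. This proves (i). In case (ii), it shows that at most $e^y$ blue half-edges have been activated by step $\lceil ne^{-y}\rceil$.

Divide the remaining steps up to $j_2$ into stages. A stage begins after step $\lceil ne^{-v}\rceil$ for each $v=y,y/2,y/4,\dots$ with $v\ge y_0$. By Proposition 9 and Lemma 5(a), whp every stage lasts at most a constant time $K$. By Lemma 7, the conditional mean number of half-edges activated by a step of stage $v$ is at most $Ce^{(1-\alpha)v}\le e^v/4$, provided $y_0$ is large.

Fix a stage and put $\theta=v/q_b(v)$. Since $\mathbb P(L_b<q_b(v))\le e^{-v}$, we have $\mathbb Ee^{-\theta L_b}\le2e^{-v}$. Consider the blue half-edges that are waiting to ring at the start of the stage or are activated during it. Give one that rings at time $t$ the weight $e^{-\theta(t-\sigma(v))}$.

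Let $S$ be the number of blue half-edges activated before the stage. The initial total weight is at most $S$. A step made by a half-edge of weight $w$ creates conditional mean weight at most $w\cdot\frac14e^v\cdot2e^{-v}=w/2$. So the total weight has conditional mean at most $2S$.

Each blue step of the stage is made by a half-edge of weight at least $e^{-\theta K}$. The conditional mean of $S^b$ at the end of the stage is therefore at most
$$S(1+e^{v+\theta K})\le S\exp\{Cv/q_b(y)\}.$$
Here we used $q_b(y)\le q_b(v)\le q_b(1)$.

Multiply over the stages, using $\sum v\le2y$. By Markov's inequality, whp $\log S^b_{j_2}\le\bar y/2$ if $C_1$ is large. Since $\bar y=o(N)$, the cap is not reached. Every blue vertex activates at least one half-edge, so Lemma 8 at step $j_2$ gives $\log B_\infty\le\bar y$ whp. ∎

**Proof of Theorem 4.** Put $\Gamma=\Lambda_r+\Lambda_b$. Below, $\varepsilon$ denotes a quantity that is $O(1)$ in case (a), and $o(1)$ in cases (b) and (c), where $a_r=a_b=0$. For fixed $K$ and $y\to\infty$,
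$$\Gamma(Ky)-\Gamma(y)=\varepsilon,\qquad\Gamma(\bar y)-\Gamma(y)=\varepsilon.\tag{10}$$
The first relation is Lemma 5(a). For the second, the same lemma and the hypothesis $q_r(y)\le Cq_b(y)$ give
$$\Gamma(\bar y)-\Gamma(y/c_0)\le Cq_b(y)\big(1+|\log q_b(y)|\big).$$

In case (a), let $w=w_n$ tend to $+\infty$ or to $-\infty$ sufficiently slowly. In case (b) let $w$ be any constant, and in case (c) any negative constant. Put
$$y=\inf\{z:\Gamma(z)\ge2\Lambda_r(N)+w\}.$$
Then $y\to\infty$. By (10), both $\Gamma(\alpha y/3)$ and $\Gamma(\bar y)$ equal $2\Lambda_r(N)+w+\varepsilon$. Consequently
$$\Gamma(N)-\Gamma(\bar y)=\Lambda_b(N)-\Lambda_r(N)-w+\varepsilon.$$
This tends to $\infty$ in cases (a) and (b), and to $|w|>0$ in case (c). By (10), it follows that $\bar y=o(N)$.

So Proposition 10 applies. Alternative (i) gives $\Delta_n\ge w+\varepsilon$. Alternative (ii) gives $\Delta_n\le w+\varepsilon$ and $\log B_\infty=o(N)$. It also gives $R_\infty\ge n-\ell x_*^2-o(n)$, since at most $\ell x_*^2+2$ vertices are uncoloured at step $j_2$. Recall that $x_*$ can be taken arbitrarily small.

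To decide between the alternatives, use Proposition 9: whp
$$t_b(y/3)-\sigma(y)=w+\big[t_b(y/3)-\Lambda_b(y/3)\big]-\big[t_r(N)-\Lambda_r(N)\big]+\varepsilon.\tag{11}$$
Both brackets are tight by (7). In case (a), alternative (ii) therefore holds whp if $w_n\to+\infty$, and alternative (i) holds whp if $w_n\to-\infty$. The divergence may be arbitrarily slow, so (a) follows.

In cases (b) and (c), the right side of (11) is $w-(V_r-V_b)+o_{\mathbb P}(1)$. Outside an event of vanishing probability, $V_r-V_b>w$ thus implies $\Delta_n\ge w-o(1)$, and $V_r-V_b<w$ implies $\Delta_n\le w+o(1)$. This proves (b).

In case (c), it shows that on $\{V_r<V_b\}$ the quantities $\Delta_n-(V_r-V_b)$, $1-R_\infty/n$ and $\log B_\infty/N$ all tend to $0$ in probability. By Theorem 3, $\mathbb P(V_r=V_b)=0$. Ties have probability zero, so exchanging the colours handles $\{V_b<V_r\}$. ∎

## 7. Fixed speeds

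Now let $L_r=1$ and $L_b=\lambda>1$. In this section $Z_k^\bullet$ denotes the generation sizes of the two coupled branching processes, and $m,p_i,k_0,\Psi_n$ are defined from these. Steps 1 and 3 below show that whp this agrees with the definition in Section 1.3.

The convergence in the next lemma is due to Davies [13]. We prove the version that we need.

**Lemma 11.** *The limit $Y=\lim\alpha^k\log Z_k$ exists a.s., is positive and has no atoms. Moreover, $\mathbb E|\log Z_k-\alpha^{-k}Y|\le C$ for all $k\ge1$.*

*Proof.* By (2), the variable $\chi_k=\log Z_{k+1}-\alpha^{-1}\log Z_k$ satisfies $\mathbb E[|\chi_k|\mid Z_k]\le C$. So $Y$ exists and $\alpha^{-k}Y-\log Z_k=\sum_{i\ge0}\alpha^{i+1}\chi_{k+i}$. This gives the bound.

Let $\tilde Y$ be the limit when the root also has $\xi$ children, and put $Q(y)=\mathbb P(\tilde Y>y)$. Starting from $j$ such roots, the limit is the maximum of $j$ independent copies of $\tilde Y$. By the same bound, this maximum is within $L^1$-distance $C$ of $\log j$. Markov's inequality gives $Q(\log j+4C)\le1/j$ and $Q(\log j-5C)\ge1/(2j)$. Hence $Q(y)\asymp e^{-y}$ for $y\ge0$, and the jumps $\delta(y)=\log Q(y-)-\log Q(y)$ are bounded.

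The branching property gives $Q(\alpha y)=h(Q(y))$. Also
$$h(p)-ph'(p)=\mathbb P(\mathrm{Bin}(\xi,p)\ge2)\ge cp^\alpha,$$
so $ph'(p)/h(p)\le\theta$ on $(0,1]$ for some $\theta<1$. Therefore $\delta(\alpha y)\le\theta\delta(y)$ for all $y\ge0$, which forces $\delta\equiv0$. Thus $\tilde Y$ has no atoms, in particular none at $0$. The same holds for $Y=\alpha\max_{i\le D}\tilde Y_i$. ∎

### Proof of Theorem 1

**Step 1: the thresholds are crossed with room to spare.** By Lemma 11, whp $|\log Z_k^\bullet-\alpha^{-k}Y_\bullet|\le\log^2N$ for all $k\le C\log N$. Since $Y_\bullet$ has no atoms, any $X_n$ independent of $Y_\bullet$ satisfies
$$\operatorname{dist}(\log Y_\bullet-X_n,\ \mathbb Z\log\alpha)\ge1/\log N\quad\text{whp}.\tag{12}$$

Apply (12) to red with $X_n=\log\log n_0$. Whp $m$ is the first $i$ with $\alpha^{-i}Y_r\ge\log n_0$, and
$$Z^r_{m-1}\le n_0e^{-cN/\log N},\qquad n_0e^{cN/\log N}\le Z_m^r\le n_0^{1/\alpha}.\tag{13}$$
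Call the steps that one colour makes at one time a *round*. By (13), red's first $m-1$ rounds use fewer than $j_0$ steps, so they follow its branching process.

Since $h(p)\asymp p^\alpha$,
$$\log(1/p_i)=\alpha^i\Theta+O(1)\quad(i\ge m),\qquad\Theta:=\alpha^{-m}\log(1/p_m)\asymp_{\mathbb P}N^2.\tag{14}$$
So, for $k=O(\log N)$ with $\kappa(k)\ge m$,
$$\log\big(Z_k^bp^\alpha_{\kappa(k)}\big)=\alpha^{-k}Y_b-\alpha^{\kappa(k)+1}\Theta+O(\log^2N),$$
and the left side is non-decreasing in $k$. The two main terms cross when $\alpha^{-k}\asymp_{\mathbb P}N^{2/(1+\lambda)}$. There $\kappa(k)-m\to\infty$ in probability, because $\lambda>1$.

Apply (12) to blue with $X_n=\log\Theta$. Whp $k_0$ is the first $k$ with $\alpha^{-k}Y_b>\alpha^{\kappa(k)+1}\Theta$, and with $\omega=\exp(N^{1/(1+\lambda)})$,
$$Z^b_{k_0}\,p^\alpha_{\kappa(k_0)}\ge\omega,\qquad Z^b_{k_0}\,p_{\kappa(k_0-1)}\le1/\omega.\tag{15}$$

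Fix $\eta\in(0,\frac12)$ with $g'(\eta)<\vartheta$. Let $k_\eta$ be the first $k$ with $1-p_{\kappa(k)}\le\eta$, and define $k_{1/2}$ likewise. Whp $k_\eta=O(\log N)$. Take $x_*$ to be half of the $\lceil\lambda\rceil$-fold iterate of $g$ at $\eta$, so that $1-p_{\kappa(k_\eta)}\ge2x_*$. By the proof of Theorem 4(a), whp the cap is not reached by step $j_2$.

Put
$$b_k=Z^b_{k_0}\prod_{j=k_0}^{k-1}h'(p_{\kappa(j)}).$$
We have $h'(p)\ge2$ for small $p$, and $(p_i)$ crosses any compact subinterval of $(0,1)$ in a bounded number of steps. Hence $b_k\ge cZ^b_{k_0}$ for $k_0\le k\le k_\eta$. Since also $h'(1)<1$, we have, with constants independent of $\eta$,
$$\Psi_n\asymp b_{k_{1/2}}\asymp\sup_kb_k.\tag{16}$$
By (14), $\Psi_n=n^{o_{\mathbb P}(1)}$.

Below, $\simeq$ means equality up to a factor $1+O(\log N/N)$.

**Step 2: red's rounds.** Let $P_i$ be the value of $1-x_j$ at the end of red's $i$th round. We claim that whp
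$$P_i\simeq p_i\qquad(m\le i\le\kappa(k_\eta)).\tag{17}$$

Suppose a red round starts with $\ell'=\ell x^2$ unpaired half-edges, of which $A\ge n_0$ are red. It has $A-X$ steps, where $X$ counts the pairs of the uniform matching that lie inside the red set. We have
$$\mathbb EX=\frac{\binom A2}{\ell'-1},\qquad\mathbb EX(X-1)=\frac{\binom A2\binom{A-2}2}{(\ell'-1)(\ell'-3)},$$
so $\operatorname{Var}X=O(A)$. Except with probability $O(N^2/n_0)$, the number of unpaired half-edges after the round is therefore
$$(\ell'-A)^2/\ell'+O(A/N).\tag{18}$$

Round $m$ starts after at most $2j_0$ steps, with $A=Z_m^r$. By (13) and (18), it ends after step $j_1$, and $P_m=p_m(1+O(1/N))$.

For a later round, write $p=1-x$. Lemma 7 and (8) give $\ell'-A=\ell xg(x)+O(\ell h(p)/N)$ and $A\asymp\ell h(p)$. By (18), the new value of $x$ is $g(x)+O(h(p)/N)$. Blue's steps change $1-x_j$ only by a factor $1+o(1/N)$. Hence $P_{i+1}=h(P_i)(1+O(1/N))$.

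The function $h$ is increasing and concave with $h(0)=0$, so it does not amplify relative errors. Iterating over $O(\log N)$ rounds proves (17), and shows that these rounds end before step $j_2$.

**Step 3: blue before round $k_0$.** Blue's $k$th round comes after exactly $\kappa(k)$ red rounds. The blue source and the vertices of its first $Z^b_1+\dots+Z^b_{k_0-1}$ proposals have total degree at most $2k_0Z^b_{k_0}$.

Condition on the degrees, the first $j_0$ proposals of both colours, and the two branching processes. Red's first $j_0$ steps miss these vertices. Each later red step up to $j_2$ hits them with probability $O(k_0Z^b_{k_0}/n)$. By (15), whp none of red's first $2\ell p_{\kappa(k_0-1)}$ steps hits them. By (17), these steps include red's first $\kappa(k_0-1)$ rounds.

So whp blue's first $k_0-1$ rounds follow its branching process and leave $Z^b_{k_0}$ unpaired blue half-edges. They colour at most $k_0Z^b_{k_0-1}=o(\Psi_n)$ vertices. In particular, whp the graph quantities $Z_i^r$ for $i\le m$ and $Z_k^b$ for $k\le k_0$ equal those of the branching processes.

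**Step 4: blue from round $k_0$ to round $k_\eta$.** Let $A_k$ and $A_k'$ be the numbers of unpaired blue half-edges just before and just after round $k$. Let $G_k$ be the number of vertices coloured in that round. By (8), whp no blue step up to $j_2$ hits a blue half-edge. So round $k$ has $A_k$ steps.

Write $p=p_{\kappa(k)}$ and $x=1-p$. By Lemma 7 and (17), each step of the round colours a vertex with conditional probability $\simeq g(x)/x$. The number of half-edges it activates has conditional mean $\simeq h'(p)\asymp p^{\alpha-1}$ and conditional second moment $O(p^{\alpha-2})$.

Suppose that $A_kp^\alpha\ge c\omega$. Chebyshev's inequality for martingales shows that, except with probability $O(N^2/\omega)$,
$$G_k\simeq A_k\,\frac{1-p_{\kappa(k)+1}}{1-p_{\kappa(k)}},\qquad A_k'\simeq A_k\,h'(p_{\kappa(k)}).\tag{19}$$

Between blue rounds, step $i$ pairs each unpaired blue half-edge with probability $1/(\ell-2i+1)$. So the number of unpaired blue half-edges, divided by the running product of the factors $1-1/(\ell-2i+1)$, is a martingale. Up to step $j_2$ its variance is $O(A_k')$. The product over $j<i\le j'$ equals $(x_{j'}/x_j)(1+O(1/n))$. Hence, if $A_k'\ge c\omega$, then except with probability $O(N^2/\omega)$,
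$$A_{k+1}\simeq A_k'\,\frac{1-p_{\kappa(k+1)}}{1-p_{\kappa(k)}}.\tag{20}$$

Start from $A'_{k_0-1}=Z^b_{k_0}$ and $p_{\kappa(k_0-1)}\le1/\omega$, and apply (20) and (19) alternately. Their hypotheses hold inductively, by (15) and $b_k\ge cZ^b_{k_0}$. There are $O(\log N)$ rounds. So whp, uniformly for $k_0\le k\le k_\eta$,
$$A_k=(1+o(1))(1-p_{\kappa(k)})\,b_k,\qquad G_k=(1+o(1))(1-p_{\kappa(k)+1})\,b_k.$$
Thus $G_k$ is asymptotic to the $k$th term of $\Psi_n$.

**Step 5: the remaining rounds.** In this step the constants do not depend on $\eta$. By (16), the terms of $\Psi_n$ with $k\ge k_\eta$ sum to at most $\eta b_{k_\eta}/(1-\vartheta)\le C\eta\Psi_n$. Also $A_{k_\eta}\le C\eta\Psi_n$ whp.

The index $k_\eta$ is determined by red's first $m-1$ rounds, so Lemma 8 applies just before blue's round $k_\eta$. By Markov's inequality, blue gains more than $\sqrt\eta\,\Psi_n$ vertices from then on with probability at most $C\sqrt\eta+o(1)$. Let $n\to\infty$ and then $\eta\to0$. ∎

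### Proof of Corollary 2

The indices $m$ and $k_0$ are within $O_{\mathbb P}(1)$ of deterministic sequences. So Lemma 11 gives
$$\log Z^r_m=\alpha^{-m}Y_r+O_{\mathbb P}(1),\qquad\log Z^b_{k_0}=\alpha^{-k_0}Y_b+O_{\mathbb P}(1).$$
Comparing consecutive terms shows that the maximum defining $\Theta_n$ is attained at the first $i$ with $\alpha^{-i}Y_r\ge\log n_0$, which whp is $m$. Hence $\Theta=\Theta_n(1+O_{\mathbb P}(1/N))$.

Replace $\Theta_n$ by $\Theta$ in $\Phi_n$. Comparing consecutive terms again, the minimum is whp attained at $k_0$, and it is of order $N^{2/(1+\lambda)}=o(N)$. The replacement therefore changes $\Phi_n$ by $o_{\mathbb P}(1)$.

By (14), and because $(p_i)$ crosses compact subintervals of $(0,1)$ in a bounded number of steps, $\alpha^{\kappa(k_{1/2})}\Theta\asymp1$. Theorem 1 and (16) now give
$$\log B_\infty=\Phi_n+\sum_{j=k_0}^{k_{1/2}-1}\Big[\log h'(p_{\kappa(j)})-(1-\alpha)\alpha^{\kappa(j)}\Theta\Big]+O_{\mathbb P}(1).\tag{21}$$
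Each bracket is $O(1)$ by (14), and the number of brackets is
$$k_{1/2}-k_0=\Big(\frac2\lambda-\frac2{1+\lambda}\Big)\frac{\log N}{\log(1/\alpha)}+O_{\mathbb P}(1).\tag{22}$$
This proves the first assertion.

Now assume the stronger tail condition. The identity $h(p)=p\sum_{k\ge0}(1-p)^k\mathbb P(\xi>k)$ gives $h(p)=c'p^\alpha(1+O(p^{2\delta'}))$ for some $c',\delta'>0$. By concavity, $h'(p)=c'\alpha p^{\alpha-1}(1+O(p^{\delta'}))$. Put $\rho_i=\log(1/p_i)+(\log c')/(1-\alpha)$. For $i\ge m$ with $p_i\le\frac12$,
$$\rho_{i+1}=\alpha\rho_i+O(p_i^{\delta'}),\qquad\log h'(p_i)=(1-\alpha)\rho_i+\log\alpha+O(p_i^{\delta'}).$$
Over this range $\sum p_i^{\delta'}=O(1)$, and so $\sum|\rho_i-\alpha^i\Theta|=O(1)$. The sum in (21) is therefore $(k_{1/2}-k_0)\log\alpha+O(1)$, and (22) completes the proof. ∎
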